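\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\begin{document}
\begin{center}
{\Large\bf The finite radius of convergence of analytical\\
invariant manifolds in Hamiltonian flows}
\vskip 0.8cm
\noindent{\bf Keywords:} Hyperbolic normal form; Invariant manifolds;
Radius of convergence; Homoclinic chaos
\vskip 0.8cm
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\small {\bf Abstract:}
The asymptotic manifolds of an unstable periodic orbit are given by
convergent power series, whose radius of convergence is infinite for entire
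mappings. Efthymiopoulos, Contopoulos and Katsanikas (2014) found
numerically, in two models, that in Hamiltonian flows this radius is finite.
We prove that it is finite for every unstable periodic orbit of every
periodically driven oscillator with an entire nonlinear force. We prove the
same for every polynomial potential in the plane, in a fixed or rotating
frame, apart from an explicit list of cases in which the series terminates at
the first order. The radius is finite on all surfaces of section of constant
phase, except for a set of phases of zero capacity. No small parameter or
genericity assumption is needed, so both of the above models are covered for
all parameter values and energies. We also show that the domain of
convergence, although finite, can contain points of arbitrarily many
homoclinic orbits.}

%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%

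The normal form around an unstable equilibrium or periodic orbit has no small
divisors, and it converges in a neighborhood of the orbit (Cherry 1926, Moser
1956, 1958, Giorgilli 2001). Along the unstable manifold the normalizing
transformation reduces to a power series in one parameter $\xi$. The radius
of convergence of this series decides how much of the homoclinic tangle it
can represent.

For a mapping that is entire and has an entire inverse, the radius is
infinite (Poincar\'e 1890, Da Silva Ritter et al. 1987). An extension of the
domain of convergence was also proposed for flows (Vieira and Ozorio de
Almeida 1996, Ozorio de Almeida and Vieira 1997). However, Efthymiopoulos,
Contopoulos and Katsanikas (2014, hereafter ECK) found that flows behave
differently. They computed the series to high order for the driven pendulum
\begin{equation}\label{pend}
H=\frac{p^2}{2}-\omega_0^2\bigl(1+\epsilon(1+p)\cos\omega t\bigr)\cos\psi
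\end{equation}
and for the polynomial model
\begin{equation}\label{quart}
H=\frac12(p_x^2-x^2)+\frac12(p_y^2+y^2)+xy^2+x^2y^2+\frac{x^4}{4}.
\end{equation}
They obtained numerical evidence that (a) the radius is finite, although the
Hamiltonians are entire, and (b) no homoclinic point is reached. This led
them to continue the manifolds by composing several series. Later work builds
on these findings (Contopoulos et al. 2014, Harsoula et al. 2015), and Pad\'e
approximants have been used to pass similar limits (Kasz\'as and Haller
2025). To our knowledge, (a) has not been proved for the periodic orbits of
either model, except in the integrable case $\epsilon=0$.

The rigorous results known to us concern other situations. Johnson and Tucker
(2011) studied the convergence of the series at planar saddles. Rellich
(1940) and Wittich (1941) showed that certain nonlinear scalar equations have
few entire solutions, and Forstneri\v{c} (1996) showed that $\ddot x=F(x)$,
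with $F$ entire and nonlinear, is not complete in the complex domain.
Connections between {\it equilibria} are known to force unbounded or singular
solutions in complex time (Stuke 2018, Jaquette et al. 2021, Fiedler 2023).
These results do not settle (a). Incompleteness of the flow does not locate
any singular orbit on a given manifold. Also, a periodic orbit may have
complex singularities of its own, so an infinite radius in $\xi$ would not
give entire solutions in time.

Our results are the following.

1) The radius is finite for all periodically driven oscillators
$\ddot x=F(x,t)$ with $F$ entire and nonlinear in $x$ (Theorem 1). This
includes the model (\ref{pend}).

2) For polynomial potentials in the plane we determine exactly when the
radius is finite (Theorem 2). It is finite unless the series consists of its
constant and linear terms only, and we list the potentials for which this
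happens. The model (\ref{quart}) is not among them. We also treat generic
polynomial potentials in any dimension.

3) Property (b) is not a general law. In both classes of systems the series
can converge at points of arbitrarily many homoclinic orbits (Theorem 3).

In 1) and 2), `finite' means finite at every phase of the periodic orbit
outside a set of zero capacity. In particular the Fourier--Taylor series has
a finite radius of absolute convergence.

The proofs use Nevanlinna's lemma on the logarithmic derivative, as in
Wittich's work, but applied to a family of solutions. The main observation is
that the trace and the determinant of the Hessian of a planar potential are
polynomials in logarithmic derivatives along the manifold. This is related to
Hill's (1886) equation for the normal variation of an orbit. The algebraic
part of the argument follows the pattern of Malmquist-type theorems (see
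Eremenko 1982).

Section 2 defines the series and gives the growth estimates. Sections 3 and 4
treat the driven and the polynomial models. Section 5 deals with homoclinic
points, and section 6 contains the conclusions.

%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The series along the invariant manifolds}
%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Radius of convergence}

Let $\gamma$ be a real periodic orbit of period $T$, with a real Floquet
multiplier of modulus greater than one. After doubling $T$ if necessary, the
multiplier is $e^{\nu T}$ with $\nu>0$. We measure the phase $\phi$ in units
of time. In a driven system $\phi$ is the time modulo $T$. The unstable
manifold has a parametrization
\begin{equation}\label{series}
W(\xi,\phi)=\gamma(\phi)+\sum_{k\ge1}W_k(\phi)\,\xi^k,\qquad W_1\not\equiv0,
\end{equation}
which is $T$-periodic in $\phi$, holomorphic for small $|\xi|$ and
$|{\rm Im}\,\phi|<\sigma$, and such that $t\mapsto W(\xi e^{\nu t},\phi+t)$
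is a solution (Moser 1956, 1958, Cabr\'e et al. 2005). It is unique up to a
rescaling of $\xi$. In the notation of ECK it is the normalizing
transformation at $\eta'=0$ and fixed $I'$. The stable manifold is obtained
by reversing the time, which preserves the classes of systems considered
below.

Let $q=\sum q_k(\phi)\xi^k$ be the position part of $W$. We have
$q_1\not\equiv0$, since the positions determine the velocities. We define
\[
\rho(\phi)=\Bigl(\limsup_{k\to\infty}|q_k(\phi)|^{1/k}\Bigr)^{-1},\qquad
\cE=\{\phi\in\R:\ \rho(\phi)=\infty\}.
\]
The radius of convergence of $W(\cdot,\phi)$ is at most $\rho(\phi)$. The
radius $\rho_*$ of absolute convergence of the Fourier--Taylor series of $W$
is at most $\inf_\phi\rho(\phi)$. Our aim is to show that $\cE$ is
{\it polar}, i.e. of zero logarithmic capacity. Then $\cE$ has zero measure
and zero Hausdorff dimension, and $\rho_*<\infty$.

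Let $\cH$ be the ring of holomorphic functions on
$\C\times\{|{\rm Im}\,\phi|<\sigma\}$ that are $T$-periodic in $\phi$, and
let $\cM$ be its field of fractions. We use the commuting derivations
\[
\delta=\xi\partial_\xi,\qquad D=\nu\xi\partial_\xi+\partial_\phi .
\]
Since $D$ is the time derivative along the manifold, we write $\dot f=Df$.

\begin{lemma}\label{lext}
If $\cE$ is not polar, the components of $q$ belong to $\cH$.
\end{lemma}

\begin{proof}
The functions $u_k=k^{-1}\log|q_k|$ are subharmonic in the strip, and locally
uniformly bounded above by Cauchy's estimates. The upper semicontinuous
regularization $u^*$ of $u=\limsup u_k$ is subharmonic or identically
$-\infty$, and it equals $u$ outside a polar set (Ransford 1995, Theorem
3.4.3). Thus $u^*=-\infty$ on a nonpolar set, which forces
$u^*\equiv-\infty$. By Hartogs' lemma $u_k\to-\infty$ locally uniformly, so
the series converges for all $\xi$, locally uniformly.
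\end{proof}

In that case the equations of motion hold as identities in $\cH$.

\begin{lemma}\label{lconst}
If $f\in\cM$ and $\dot f=0$, then $f$ is constant.
\end{lemma}

\begin{proof}
Let $f\ne0$, and let $\xi^mf_m(\phi)$ be the lowest term of its Laurent
series. Then $m\nu f_m+\partial_\phi f_m=0$. By periodicity $m=0$ and $f_0$
is constant. If $f-f_0$ were nonzero, its lowest term would have $m\ge1$,
which we have just excluded.
\end{proof}

\subsection{Small functions}

Let $g=(g_1,\dots,g_N)$ be elements of $\cH$, not all independent of $\xi$.
We now define what it means for a function to be small compared with $g$. Fix
$s_0>0$ with $es_0<\sigma$, and let $M(r,s)$ be the maximum of $\log|g|$ on
the bidisc $|\xi|\le r$, $|\phi|\le s$. By Liouville's theorem
$M(r,s_0)\to\infty$ as $r\to\infty$.

We choose radii by Borel's argument. Starting from $(r,s_0)$ with $r$ large,
we multiply both radii by $\exp((\log M)^{-2})$, and repeat this as long as
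it more than doubles $M$. The exponents add up to at most
$\sum_{j\ge0}(\log M(r,s_0)+j\log2)^{-2}<1$, and $M(er,es_0)$ is finite, so
the process stops. Letting $r\to\infty$ we obtain $r_n\ge1$ and $s_n\ge s_0$
with
\[
M_n=M(r_n,s_n)\to\infty,\qquad
M(r_ne^{d_n},s_ne^{d_n})\le2M_n,\qquad d_n=(\log M_n)^{-2},
\]
and $s_ne^{d_n}\le es_0$.

For $0\le\theta<1$ let $K_n(\theta)$ be the closed bidisc with radii
$r_ne^{\theta d_n}$ and $s_ne^{\theta d_n}$. For $f\in\cM$ let
$m_n(f,\theta)$ be the mean of $\log^+|f|$ on the torus where both radii are
attained. For $h\in\cH$ let $\mu_n(h,\theta)$ be the maximum of $\log^+|h|$
on $K_n(\theta)$. We call a sequence {\it negligible} if it is
$O((\log M_n)^C)$ for some $C$. We set
\begin{align*}
\cO&=\{f\in\cM:\ m_n(f,\theta)\text{ is negligible for every }\theta\},\\
\cA&=\{h\in\cH:\ \mu_n(h,\theta)=O(M_n)\text{ for every }\theta\}.
\end{align*}
These are rings, and $g_i\in\cA$. The field $S$ of {\it small functions} is
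the field of fractions of $\cO\cap\cH$.

\begin{lemma}\label{lsmall}
(i) For $h\in\cO\cap\cH$, every $\mu_n(h,\theta)$ is negligible. Not all the
$g_i$ belong to $S$.

(ii) We have $S\subset\cO$ and $DS\subset S$. The ring $\cO$ is integrally
closed in $\cM$.

(iii) If $f\in\cO$ is integral over $S[h]$ for some $h\in\cH$, then $f\in S$.
In particular $S$ is algebraically closed in $\cM$.

(iv) The field of fractions of $\cA$ contains $S$ and is stable under $D$ and
$\delta$. For every $f\neq0$ in this field and every $k\ge1$ we have
$D^kf/f\in\cO$.
\end{lemma}

\begin{proof}
For $0\ne h\in\cH$ and $\theta'<\theta$, the formulae of Poisson, Cauchy and
Jensen give
\begin{align}
\mu_n(h,\theta')&\le Cd_n^{-2}\,m_n(h,\theta),\label{poisson}\\
\mu_n(\delta h,\theta'),\ \mu_n(\partial_\phi h,\theta')
 &\le\mu_n(h,\theta)+\log(C/d_n),\label{cauchy}\\
m_n(1/h,\theta)&\le m_n(h,\theta)+C,\label{jensen}
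\end{align}
with $C$ independent of $n$. For (\ref{jensen}), let $h_{jk}\xi^j\phi^k$ be
the first nonzero Taylor term of $h$ in the lexicographic order. The mean of
$\log|h|$ on the torus with radii $r,s$ is at least $\log(|h_{jk}|r^js^k)$,
which is bounded below for $r\ge1$, $s\ge s_0$.

Inequality (\ref{poisson}) gives the first assertion of (i), (\ref{jensen})
gives $S\subset\cO$, and (\ref{cauchy}) gives $DS\subset S$. If all the $g_i$
were in $S$, then $M_n$ would be negligible, which is false. A root of a
monic polynomial with coefficients $c_j$ has modulus at most $1+\max|c_j|$.
This completes (i) and (ii).

In (iii) we clear denominators. There is a nonzero $h_0\in\cO\cap\cH$ such
that $h_0f$ is a root of a monic polynomial over $\cH$. Then $h_0f$ is
locally bounded, hence holomorphic. It lies in $\cO$, so $f\in S$. An element
algebraic over $S$ lies in $\cO$ by (ii), and therefore in $S$.

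The first sentence of (iv) follows from (i) and (\ref{cauchy}). For the
second we use the lemma on the logarithmic derivative (Hayman 1964, Lemma
2.3). If $f$ is holomorphic for $|\zeta|\le e^d$, $0<d\le1$, and $f(0)\ne0$,
then the mean of $\log^+|f'/f|$ on $|\zeta|=1$ is at most
\begin{equation}\label{hayman}
C\Bigl(1+\log^+\log^+\max|f|+\log^+\log^+\frac1{|f(0)|}+\log\frac1d\Bigr),
\end{equation}
with an absolute constant $C$. Let $0\ne h\in\cA$, and write
$h=\xi^j\tilde h$ with $\tilde h(0,\phi)\not\equiv0$. We apply (\ref{hayman})
to $\tilde h(r_ne^{\theta d_n}\zeta,\phi)$, with $d=(1-\theta)d_n/2$, and
average over $|\phi|=s_ne^{\theta d_n}$. By Jensen's formula the mean of
$\log^+(1/|\tilde h(0,\phi)|)$ is $O(M_n)$. By concavity of the logarithm,
the corresponding term in (\ref{hayman}) has mean $O(\log M_n)$. Thus
$m_n(\delta h/h,\theta)=O(\log M_n)$. Exchanging the two variables gives the
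same bound for $\partial_\phi h/h$. Hence $Dh/h\in\cO$, and the same holds
for quotients of elements of $\cA$. Finally $D^kf/f$ is either zero or a
product of $k$ such logarithmic derivatives.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Periodically driven Hamiltonian models}
%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{The models}

We consider real Hamiltonians
\begin{equation}\label{driven}
H=\frac{p^2}{2}+A(x,t)\,p+U(x,t),
\end{equation}
where $A$ and $U$ are $T$-periodic in $t$, and holomorphic for all $x\in\C$
and for $t$ in a strip around the real axis. Hamilton's equations give
\[
\ddot x=F(x,t),\qquad F=A_t+AA_x-U_x .
\]
If $F$ is affine in $x$, the series (\ref{series}) terminates at the first
order.

\subsection{Domain of convergence}

\begin{proposition}\label{pscalar}
Let $F(x,\phi)$ be holomorphic on $\C\times\{|{\rm Im}\,\phi|<\sigma\}$,
$T$-periodic in $\phi$, and not affine in $x$. Then every $x\in\cH$ with
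$\ddot x=F(x,\phi)$ is independent of $\xi$.
\end{proposition}

\begin{proof}
Write $G=F_x=\sum G_k(\phi)x^k$. Some $G_k$ with $k\ge1$ is not identically
zero. We shift the origin of $\phi$ and choose $s_0$ so that $|G_k|\ge c>0$
for $|\phi|\le es_0$.

Suppose that $\delta x\ne0$, and apply subsection 2.2 with $g=x$. The
variational equation gives $G(x,\phi)=D^2(\delta x)/\delta x$. By Lemma
\ref{lsmall}(iv) this function lies in $\cO\cap\cH$. By Lemma
\ref{lsmall}(i), its maximum modulus $A_n$ on $K_n(1/2)$ has negligible
$\log^+A_n$.

Put $R_n=1+A_n/c$ and fix $\phi$ with $|\phi|\le s_n$. By Cauchy's estimate,
the maximum of $|G(\cdot,\phi)|$ on a circle of radius $R\ge R_n$ is at least
$cR>A_n$. So there are points $x_1,x_2$ with $|x_1|=R_n$ and $|x_2|=2R_n$
that the function $x(\cdot,\phi)$ omits on the disc
$|\xi|\le r_ne^{d_n/2}$. The function $f=(x-x_1)/(x_2-x_1)$ omits $0$ and $1$
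there, and $|f(0)|$ is bounded uniformly in $n$ and $\phi$.

Schottky's theorem, in the form given by Ahlfors (1938), states that a
holomorphic function omitting $0$ and $1$ in the unit disc satisfies
$\log|f(\zeta)|\le(7+\log^+|f(0)|)(1+|\zeta|)/(1-|\zeta|)$. Thus
$\log|f|\le C/d_n$ for $|\xi|\le r_n$. It follows that
$M_n\le\log R_n+C/d_n+C$ is negligible, a contradiction.
\end{proof}

Since $q_1\not\equiv0$, Lemma \ref{lext} and Proposition \ref{pscalar} give
our first theorem.

\begin{theorem}
If the force $F$ of the Hamiltonian (\ref{driven}) is not affine in $x$, then
for every unstable periodic orbit the set $\cE$ is polar. In particular
$\rho_*<\infty$.
\end{theorem}

For the pendulum (\ref{pend}) we have
\[
F=-\omega_0^2(1+\epsilon\cos\omega t)\sin\psi
+\epsilon\omega\omega_0^2\sin\omega t\cos\psi
-\tfrac12\epsilon^2\omega_0^4\cos^2\omega t\,\sin2\psi .
\]
So the theorem applies for all $\epsilon$, all $\omega>0$ and all
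$\omega_0\neq0$. It also applies to rotating orbits, with
$\psi(t+T)=\psi(t)+2\pi m$, after the substitution $x=\psi-2\pi mt/T$.

Two examples show the limits of the statement. In both, $\gamma=0$ and
$\nu=1$.

i) The set $\cE$ need not be empty. Let $b(t)=\sin t+\cos t$. The function
$x=\xi/(1-\xi\sin\phi)$ satisfies $\dot x=x+bx^2$, and hence
$\ddot x=x+(3b+\dot b)x^2+2b^2x^3$. Here $\rho(\phi)=1/|\sin\phi|$.

ii) It is not enough that $F$ be analytic on the real axis. The entire
function $x=\sinh\xi$ satisfies
$\ddot x=\sqrt{1+x^2}\,{\rm arsinh}\,x+x\,{\rm arsinh}^2x$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Polynomial Hamiltonian models}
%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{The models}

Let $V$ be a real polynomial and $B$ a real constant. We consider
\begin{equation}\label{planar}
H=\frac12\Bigl(p_x-\frac{By}2\Bigr)^2+\frac12\Bigl(p_y+\frac{Bx}2\Bigr)^2
+V(x,y),
\end{equation}
whose equations of motion are $\ddot x=-V_x-B\dot y$ and
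$\ddot y=-V_y+B\dot x$. The case $B=0$ is a fixed frame. For $B\ne0$ we have
a uniformly rotating frame with effective potential $V$.

\begin{theorem}
Let $\gamma$ be an unstable periodic orbit of (\ref{planar}), with exponent
$\nu$. Then $\cE$ is polar, and in particular $\rho_*<\infty$, unless
$\deg V\le2$ or, after a rotation and a translation of the plane,
\begin{equation}\label{except}
V=V_1(x)-\nu Bxy-\tfrac12\nu^2y^2 .
\end{equation}
In these two cases $W=\gamma+\xi W_1$.
\end{theorem}

In the exceptional cases all the orbits on the unstable manifold, other than
$\gamma$, escape to infinity. Thus the radius is finite whenever $\gamma$ has
a homoclinic orbit or lies on a bounded component of its energy surface. It
is also finite whenever $\deg V\ge3$ and the leading form of $V$ is not a
multiple of a power of a linear form. This covers the model (\ref{quart}) and
the H\'enon--Heiles model at all energies.

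The last assertion of the theorem is immediate. For $\deg V\le2$ the
equations are linear. For (\ref{except}), adding $\xi e^{\nu t}$ to the
$y$-component of a solution gives another solution. In both cases the claim
follows from the uniqueness of (\ref{series}).

In subsections 4.2--4.4 we assume that $\deg V\ge3$ and that $\cE$ is not
polar, and we derive (\ref{except}). By Lemma \ref{lext} the functions
$z=x+iy$ and $w=x-iy$ belong to $\cH$. We define the small functions by
taking $g=(z,w)$. Thus {\it $z$ and $w$ are not both in $S$}.

\subsection{The invariants of the Hessian are small}

The equations of motion and the energy integral read
\begin{equation}\label{eom}
\ddot z=-2V_w+iB\dot z,\qquad\ddot w=-2V_z-iB\dot w,\qquad
\tfrac12\dot z\dot w+V=E .
\end{equation}
Neither $\dot z$ nor $\dot w$ vanishes identically at $\xi=0$, because
$\gamma$ is a real nonconstant orbit. We define the polynomials
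\[
a=2V_{zw},\qquad Q=2V_{zz},\qquad\tilde Q=2V_{ww},\qquad b=Q\tilde Q .
\]
In real coordinates $a=\frac12(V_{xx}+V_{yy})$ and
$b=\frac14(V_{xx}-V_{yy})^2+V_{xy}^2$. If $b$ vanished identically, $V$ would
be quadratic, so $b\neq0$.

\begin{lemma}\label{lhess}
The functions $z,w$ are algebraically independent, and $a,b\in S$.
\end{lemma}

\begin{proof}
The pair $(\alpha,\beta)=(\delta z,\delta w)$ and the pair $(\dot z,\dot w)$
both solve the variational equations
\begin{equation}\label{var}
\ddot\alpha=-a\alpha-\tilde Q\beta+iB\dot\alpha,\qquad
\ddot\beta=-Q\alpha-a\beta-iB\dot\beta .
\end{equation}
Put
\[
J=\dot z\beta-\dot w\alpha,\qquad X=\dot z\dot\beta-\ddot w\alpha,\qquad
Y=\ddot z\beta-\dot w\dot\alpha .
\]
Then $\dot J=X+Y$. Applying $\delta$ to the energy integral and using
(\ref{eom}) gives $Y-X=iBJ$. Hence
\begin{equation}\label{XY}
2X=\dot J-iBJ,\qquad 2Y=\dot J+iBJ .
\end{equation}

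Suppose that $J=0$. Then $(\alpha,\beta)=c\,(\dot z,\dot w)$ with $c\in\cM$,
and $0=X=\dot c\,\dot z\dot w$. By Lemma \ref{lconst}, $c$ is constant. It
vanishes at $\xi=0$, so $\alpha=\beta=0$, contrary to $q_1\not\equiv0$.
Therefore $J\ne0$. Since $J=\xi(z_\phi w_\xi-w_\phi z_\xi)$, the functions
$z,w$ are algebraically independent.

Differentiating $J$ twice and using (\ref{var}) for both pairs, we find
\[
\ddot J=-2aJ+iB(Y-X)+2(\ddot z\dot\beta-\ddot w\dot\alpha).
\]
The definitions of $X$ and $Y$ give
\[
\ddot z\dot\beta-\ddot w\dot\alpha
=X\frac{\ddot z}{\dot z}+Y\frac{\ddot w}{\dot w}
-J\frac{\ddot z\ddot w}{\dot z\dot w}.
\]
Together with (\ref{XY}) this yields
\begin{equation}\label{trace}
2a=-\frac{\ddot J}{J}-B^2
+\Bigl(\frac{\dot J}{J}-iB\Bigr)\frac{\ddot z}{\dot z}
+\Bigl(\frac{\dot J}{J}+iB\Bigr)\frac{\ddot w}{\dot w}
-2\,\frac{\ddot z}{\dot z}\,\frac{\ddot w}{\dot w}.
\end{equation}
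Equations (\ref{var}) for the pair $(\dot z,\dot w)$ give
\begin{equation}\label{det}
b=\Bigl(\tilde Q\frac{\dot w}{\dot z}\Bigr)\Bigl(Q\frac{\dot z}{\dot w}\Bigr)
=\Bigl(\frac{\dddot z-iB\ddot z}{\dot z}+a\Bigr)
 \Bigl(\frac{\dddot w+iB\ddot w}{\dot w}+a\Bigr).
\end{equation}
By Lemma \ref{lsmall}(iv), applied to $J$, $\dot z$ and $\dot w$, the right
sides of (\ref{trace}) and (\ref{det}) lie in $\cO$. Hence
$a,b\in\cO\cap\cH\subset S$.
\end{proof}

We may now identify a polynomial in $z,w$ with the corresponding element of
$\cH$. The real polynomial
\[
a^2+b=\tfrac12(V_{xx}^2+2V_{xy}^2+V_{yy}^2)
\]
is small, and it is nonconstant because $\deg V\ge3$. Like any nonconstant
polynomial, it is a polynomial in a {\it primitive} polynomial $P$, i.e. one
whose generic fibre is irreducible. Then $P$ is algebraic over $S$, so
$P\in S$. Moreover
\begin{equation}\label{CP}
S\cap\C[z,w]=\C[P].
\end{equation}
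Indeed, a small polynomial algebraically independent of $P$ would make $z$
and $w$ algebraic over $S$, hence small. A polynomial algebraically dependent
on $P$ is constant on the generic fibres, so it lies in $\C[P]$.

\subsection{The whole Hessian is small}

\begin{lemma}\label{lQ}
We have $Q\in S$.
\end{lemma}

\begin{proof}
Suppose that $Q\notin S$. We show that $V$ is then rotationally symmetric,
and that this is impossible.

{\it Step 1: a function field.} Put $\kappa=\dot Q/Q\in\cO$. The function
$b\kappa=\dot Q\tilde Q$ lies in $\cO\cap\cH$, so $\kappa\in S$. The
polynomials $P$ and $Q$ are algebraically independent, so their Jacobian is
nonzero. Solving
\[
P_z\dot z+P_w\dot w=\dot P,\qquad Q_z\dot z+Q_w\dot w=\kappa Q
\]
shows that $\dot z$ and $\dot w$ lie in $L=S(z,w)$. Thus $DL\subset L$.

The field $L$ is the function field over $S$ of the affine curve
\[
\cC=\{(Z_1,Z_2):\ P(Z_1,Z_2)=P(z,w)\}.
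\]
This curve is the generic fibre of $P$, so it is smooth and absolutely
irreducible. The places of $L$ over $S$ are the points of $\cC$ and finitely
many {\it punctures}, which are the poles of $z$ or $w$. We denote a place
and its valuation by $v$.

{\it Step 2: the derivation has no poles.} No place is a pole both of some
$f_1\in L\cap\cO$ and of some $f_2\in L\cap\cH$. For if $v$ were such a
place, the Riemann--Roch theorem would give $f\in L\setminus S$ with $v$ as
its only pole. This $f$ would be integral over $S[f_1]$ and over $S[f_2]$,
so that $f\in S$ by Lemma \ref{lsmall}(ii),(iii).

At a puncture we take $f_2=z$ or $w$, and $f_1=\dot f/f$, which lies in $\cO$
by Lemma \ref{lsmall}(iv). We obtain
\begin{equation}\label{punct}
v(\dot f)\ge v(f)\qquad\text{for all }f\in L\text{ and all punctures }v .
\end{equation}
If $\dot z$ had a pole at a point of $\cC$, this point would be a common pole
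of $f_1=\dot z/z$ and $f_2=\dot z$. So $\dot z$, and likewise $\dot w$, is
regular on $\cC$, and $D$ preserves the coordinate ring of $\cC$.

We extend $D$ to the algebraic closure $\bar S$ and to
$\bar L=L\otimes_S\bar S$. This extension of $L$ is unramified, so both
properties persist. An element of $\bar L$ annihilated by $D$ has a minimal
polynomial over $L$ whose coefficients are annihilated by $D$. By Lemma
\ref{lconst} it is a complex number.

{\it Step 3: the generic fibre of $P$ is $\C^*$.} We work over $\bar S$.
Since $Q\tilde Q=b\in S\setminus\{0\}$, the function $Q$ has no zeros or
poles on $\cC$. Suppose that $Q$ takes a finite nonzero value $Q_0\in\bar S$
at $v$, where $v$ is either a puncture or a critical point of $Q$ on $\cC$.
Then $D(Q-Q_0)$ vanishes at $v$. At a puncture this follows from
(\ref{punct}). At a critical point it holds because $Q-Q_0$ has a multiple
zero and $D$ preserves the local ring. Thus $\kappa Q_0=\dot Q_0$, and
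$D(Q/Q_0)=0$. So $Q/Q_0$ is constant, which is false.

Hence $Q$ has a zero or a pole at each puncture, and it makes $\cC$ a finite
unramified cover of the punctured line. By the Riemann--Hurwitz formula,
$\cC$ has genus zero and two punctures.

{\it Step 4: the fibres are circles.} Suppose that $v(z)=v(w)<0$ at a
puncture. From (\ref{eom}) and (\ref{punct}) we have $v(V_z)\ge v(w)$. Let
$\pi$ be a local parameter at $v$, and let $\partial=\pi\,d/d\pi$, acting
trivially on $\bar S$. Then $v(\partial f)\ge v(f)$, with equality if
$v(f)\ne0$. The chain rule $2\partial V_z=Q\,\partial z+a\,\partial w$, with
$a\in S$, gives $v(Q)\ge0$. By symmetry $v(\tilde Q)\ge0$. As
$Q\tilde Q\in S\setminus\{0\}$, we get $v(Q)=0$, contrary to Step 3.

Thus $z/w$ has a zero or a pole at each puncture, and the leading form of $P$
is a multiple of $z^jw^k$. Since $a^2+b$ is a real nonconstant polynomial in
$P$, we have $j=k$.

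We now use the theorem of Saito (1972) and Suzuki (1977); see also Miyanishi
and Sugie (1980). It states that a primitive polynomial with generic fibre
$\C^*$ has, up to an affine change of its values, one of the forms
\[
u_1^mu_2^n,\qquad u_1^m\bigl(u_1^lu_2+p(u_1)\bigr)^n .
\]
Here $(u_1,u_2)$ is a polynomial automorphism of $\C^2$, the integers
$m,n\ge1$ are coprime, $l\ge1$, and $\deg p<l$.

If the automorphism is not affine, the leading forms of $u_1$ and $u_2$ are
multiples of powers of the same linear form (Jung 1942). This is incompatible
with the leading form $(zw)^j$ of $P$. So the automorphism is affine. In the
second form the two linear factors of the leading form have the unequal
multiplicities $m+ln$ and $n$, which is impossible. In the first form we must
have $m=n=1$. We may therefore take $P=(z-z_0)(w-w_0)$.

The conjugate polynomial $(z-\bar w_0)(w-\bar z_0)$ is also small, because
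$a^2+b$ is a polynomial in it. By (\ref{CP}) it differs from $P$ by a
constant, so $w_0=\bar z_0$. After a real translation, $P=zw$.

{\it Step 5: the contradiction.} The coordinate ring of $\cC$ is now
$S[z,z^{-1}]$, and $Q$ is a unit of this ring outside $S$. So $Q=Q_1z^k$ with
$Q_1\in S$ and $k\ne0$. Since $\kappa\in S$, we get $\dot z/z\in S$, and then
$\dot w/w\in S$. Thus
\[
V=E-\tfrac12P\,(\dot z/z)(\dot w/w)\in S .
\]
By (\ref{CP}), $V=V_0(P)$, where $\deg V_0\ge2$.

For this potential (\ref{eom}) and Lemma \ref{lconst} give the angular
momentum integral $\dot zw-z\dot w=iBP+C_0$, with $C_0$ constant. They also
give
\[
\ddot P=4E-4V_0(P)-4PV_0'(P)-B^2P+iBC_0 .
\]
The right side has degree $\deg V_0\ge2$ in $P$. By Proposition
\ref{pscalar}, $P$ is independent of $\xi$. Then so is
$\dot z/z=(\dot P+iBP+C_0)/(2P)$. Hence $D(\delta z/z)=\delta(\dot z/z)=0$,
and $\delta z/z$ is constant. It vanishes at $\xi=0$. So $z$ and $w=P/z$ are
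independent of $\xi$, a contradiction.
\end{proof}

\subsection{The exceptional potentials}

By Lemmas \ref{lhess} and \ref{lQ}, the polynomials $a$, $Q$ and
$\tilde Q=b/Q$ are small. By (\ref{CP}),
\[
V_{xx}=h_1(P),\qquad V_{xy}=h_2(P),\qquad V_{yy}=h_3(P),
\]
where the $h_j$ are polynomials, not all constant. Equality of the mixed
derivatives gives
\begin{equation}\label{mixed}
h_1'(P)P_y=h_2'(P)P_x,\qquad h_2'(P)P_y=h_3'(P)P_x .
\end{equation}
So the gradient of $P$ has a constant direction along each generic fibre.
These fibres are therefore straight lines, and $P$ has degree one. Since some
$h_j(P)$ is real and nonconstant, we may rotate the plane so that $P=x$. Then
(\ref{mixed}) shows that $h_2$ and $h_3$ are constant, and
\[
V=V_1(x)+c_1xy+\tfrac12c_2y^2+c_3y,\qquad\deg V_1\ge3 .
\]
Here $x\in S$, while $y\notin S$, so that $y$ is transcendental over $S$. The
equations of motion are
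\begin{equation}\label{xy}
\ddot x=-V_1'(x)-\ell,\qquad\ddot y=-c_1x-c_2y-c_3+B\dot x,\qquad
\ell=c_1y+B\dot y .
\end{equation}
The first equation shows that $\ell\in S$.

We claim that $\ell-B^2x$ is constant. If $B=0$, then $c_1y\in S$, so $c_1=0$
and $\ell=0$. If $B\ne0$, we substitute $\dot y=(\ell-c_1y)/B$ in the energy
integral. This gives a polynomial equation for $y$ over $S$, whose
coefficients must vanish:
\[
c_1^2+B^2c_2=0,\qquad c_1\ell=B^2(c_1x+c_3).
\]
For $c_1\neq0$ this proves the claim. For $c_1=0$ it gives $c_2=c_3=0$. Then
$\dot\ell=B\ddot y=B^2\dot x$, and Lemma \ref{lconst} applies.

Thus $x$ satisfies a nonlinear scalar equation. By Proposition \ref{pscalar},
$x$ is independent of $\xi$, and so is $\ell$. By (\ref{xy}), the
coefficients of $y=\sum y_k(\phi)\xi^k$ satisfy
$(k\nu+\partial_\phi)^2y_k=-c_2y_k$ for $k\ge1$. A Fourier mode of $y_k$ with
frequency $\Omega$ can be nonzero only if $(k\nu+i\Omega)^2=-c_2$. Since
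$c_2$ is real, this requires $\Omega=0$ and $c_2=-k^2\nu^2$.

Now $y_1\not\equiv0$, so $y_1$ is a nonzero constant and $c_2=-\nu^2$. From
$\delta\ell=0$ we get $c_1=-\nu B$. A translation in $y$ removes $c_3$ and
gives (\ref{except}). This completes the proof of Theorem 2. \qed

\subsection{More degrees of freedom}

For generic potentials there is a short argument that works in any dimension.

\begin{proposition}\label{pgen}
Let $V$ be a real polynomial of degree $d\ge3$ on $\R^n$ whose leading form
has no critical point in $\C^n\setminus\{0\}$. Then $\cE$ is polar for every
series (\ref{series}) of the system $\ddot x=-\nabla V(x)$.
\end{proposition}

\begin{proof}
Otherwise the coordinates $x_j$ lie in $\cH$, and we take $g=x$. In the
maximum norm, with $j$ running over the nonzero coordinates,
\[
c|x|^{d-1}-C\le|\nabla V(x)|=|\ddot x|\le|x|\max_j|\ddot x_j/x_j|
\]
for some $c,C>0$. Hence $|x|\le C'(1+\max_j|\ddot x_j/x_j|)$. By Lemma
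\ref{lsmall}(iv) every $x_j$ lies in $\cO\cap\cH$, contrary to Lemma
\ref{lsmall}(i).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Homoclinic points in the domain of convergence}
%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $W^u$ and $W^s$ be the series of the unstable and stable manifolds. We
say that a homoclinic orbit is {\it reached} if it contains a point
$W^u(\xi,\phi)=W^s(\eta,\tilde\phi)$ with $|\xi|$ and $|\eta|$ smaller than
the corresponding radii of absolute convergence.

\begin{theorem}
For every $m$ there are a system (\ref{driven}) polynomial in $x$, and a
system (\ref{planar}) with $B=0$, each having an unstable periodic orbit for
which $m$ distinct transverse homoclinic orbits are reached.
\end{theorem}

\begin{proof}
Let $G(x)=8x-x^2$. Let $f$ be the mapping of $\C^2$ that consists of free
motion for time $1/2$, a kick $\dot x\to\dot x+G(x)$, and free motion for
time $1/2$. If $x_n$ is the position at the $n$-th kick and $X_n=x_n-5$, then
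\[
X_{n+1}+X_{n-1}=15-X_n^2 .
\]
Since $15>5+2\sqrt5$, this H\'enon mapping has a hyperbolic horseshoe with
two symbols as its nonwandering set (Devaney and Nitecki 1979). So the saddle
of $f$ at the origin has infinitely many transverse homoclinic orbits. We
choose $m$ of them, and a point on each. We take $R$ larger than the moduli
of the parameters of these points in the two entire series of $f$.

Now consider
\begin{equation}\label{kicks}
\ddot x=k_N(t)\,G(x),\qquad k_N(t)=c_N(1+\cos2\pi t)^N,
\end{equation}
where $c_N$ is chosen so that $k_N$ has mean one. A solution with data
$(x_0,v_0)$ at $t=-1/2$ obeys
\[
x(t)=x_0+v_0\bigl(t+\tfrac12\bigr)+\int_{-1/2}^t(t-s)\,k_N(s)\,G(x(s))\,ds .
\]
As $N\to\infty$, the measures $k_N\,ds$ on $[-1/2,1/2]$ concentrate at $0$.
So the kicked path satisfies this equation with an error that tends to zero,
uniformly for data in any ball of $\C^2$. We apply Gronwall's inequality with
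respect to $k_N\,ds$, which has mass one. For large $N$ the solution exists
on $[-1/2,1/2]$ and tends uniformly to the kicked path, and its final
velocity converges too. Thus the Poincar\'e mappings $f_N$ tend to $f$
uniformly on compact subsets of $\C^2$.

All the $f_N$ fix the origin. The local parametrization depends continuously
on the mapping (Cabr\'e et al. 2005). Hence, with converging eigenvectors,
$W^u_N(\cdot,-1/2)$ tends to the series of $f$ near $\xi=0$. The relation
$W^u_N(e^{\nu_N}\xi,-1/2)=f_N(W^u_N(\xi,-1/2))$ extends this convergence to
any given disc. Flowing for one period, we see that for large $N$ the
function $W^u_N$ is holomorphic in a neighborhood of
$\{|\xi|\le R\}\times\R$. Its Fourier--Taylor series therefore converges
absolutely for $|\xi|<R$. The same holds for $W^s_N$, since $k_N$ is even.
The $m$ transverse intersections persist and remain on distinct orbits. This
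proves the driven case.

For the autonomous case we fix such an $N$ and take
\[
V=2\pi^2y^2+c_N(1+\epsilon y)^N\Bigl(\frac{x^3}{3}-4x^2\Bigr).
\]
With $Y=\epsilon y$ the equations of motion are
\[
\ddot x=c_N(1+Y)^NG(x),\qquad
\ddot Y=-4\pi^2Y-\epsilon^2Nc_N(1+Y)^{N-1}\Bigl(\frac{x^3}{3}-4x^2\Bigr).
\]
They have the periodic orbit $x=0$, $Y=\cos2\pi t$, whose exponent is
independent of $\epsilon$. In these variables the vector field and the
integral $\epsilon^2H$ are polynomial in $\epsilon^2$. At $\epsilon=0$, the
flow on the level of this integral through the orbit is (\ref{kicks}).

The local series depend continuously on $\epsilon$, and so does the flow over
bounded times. Hence, for small $\epsilon>0$, both series remain holomorphic
in a neighborhood of $\{|\xi|\le R\}\times\R$. The $m$ intersections persist,
and they are transverse within the energy surface.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%
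\section{Conclusions and Discussion}
%%%%%%%%%%%%%%%%%%%%%%%%%%%

We have examined how far the hyperbolic normal form of a Hamiltonian flow
converges along the asymptotic manifolds of a periodic orbit. The conclusions
are as follows.

1) The finite radius observed by ECK is a general property of driven
oscillators with an entire nonlinear force. It holds for their pendulum at
all parameter values.

2) For polynomial potentials in the plane there are only two possibilities.
Either the radius is finite outside a polar set of phases, or the series is
linear. Infinite series that converge everywhere, which are the rule for
entire mappings, do not occur in these flows.

3) Consequently, whenever such a system has a homoclinic tangle, the normal
form series cannot represent the whole manifold. Some continuation, such as
the composition method of ECK, is necessary.

4) There is nevertheless no universal bound on the number of homoclinic
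orbits reached. Property (b), found numerically by ECK, depends on the model.

The theorems have three limitations. They give no numerical value for the
radius. They do not decide whether one prescribed phase, such as $\phi=0$, is
exceptional, and subsection 3.2 shows that exceptional phases can exist.
Finally, the kinetic energy is assumed to have the usual quadratic form. We
leave open whether a homoclinic orbit forces a finite radius for Hamiltonians
with an arbitrary polynomial dependence on the momenta, or for the potentials
in three or more dimensions that Proposition \ref{pgen} does not cover.

\begin{thebibliography}{99}

\bibitem{ahl} Ahlfors, L.V.: 1938, An extension of Schwarz's lemma, Trans.
Amer. Math. Soc., 43, 359.

\bibitem{cab} Cabr\'e, X., Fontich, E., and de la Llave, R.: 2005, The
parameterization method for invariant manifolds III, J. Differential
Equations, 218, 444.

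\bibitem{che} Cherry, T.M.: 1926, Proc. London Math. Soc. Ser. 2, 27, 151.

\bibitem{con} Contopoulos, G., Efthymiopoulos, C., and Katsanikas, M.: 2014,
Analytical study of the structure of chaos near unstable points,
arXiv:1410.2761.

\bibitem{das} Da Silva Ritter, G.I., Ozorio de Almeida, A.M., and Douady, R.:
1987, Physica D, 29, 181.

\bibitem{dev} Devaney, R., and Nitecki, Z.: 1979, Shift automorphisms in the
H\'enon mapping, Commun. Math. Phys., 67, 137.

\bibitem{eck} Efthymiopoulos, C., Contopoulos, G., and Katsanikas, M.: 2014,
Analytical invariant manifolds near unstable points and the structure of
chaos, arXiv:1404.7679 (ECK).

\bibitem{ere} Eremenko, A.: 1982, Meromorphic solutions of algebraic
differential equations, Russian Math. Surveys, 37(4), 61.

\bibitem{fie} Fiedler, B.: 2023, Real chaos and complex time, preprint.

\bibitem{for} Forstneri\v{c}, F.: 1996, Actions of $(\R,+)$ and $(\C,+)$ on
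complex manifolds, Math. Z., 223, 123.

\bibitem{gio} Giorgilli, A.: 2001, Unstable equilibria of Hamiltonian
systems, Disc. Cont. Dyn. Sys., 7, 855.

\bibitem{har} Harsoula, M., Contopoulos, G., and Efthymiopoulos, C.: 2015,
Analytical description of the structure of chaos, arXiv:1502.00664.

\bibitem{hay} Hayman, W.K.: 1964, Meromorphic Functions, Clarendon Press,
Oxford.

\bibitem{hil} Hill, G.W.: 1886, Acta Math., 8, 1.

\bibitem{jaq} Jaquette, J., Lessard, J.-P., and Takayasu, A.: 2021,
Singularities and heteroclinic connections in complex-valued evolutionary
equations with a quadratic nonlinearity, arXiv:2109.00159.

\bibitem{joh} Johnson, T., and Tucker, W.: 2011, Qual. Theory Dyn. Syst., 10,
107.

\bibitem{jun} Jung, H.W.E.: 1942, \"Uber ganze birationale Transformationen
der Ebene, J. Reine Angew. Math., 184, 161.

\bibitem{kas} Kasz\'as, B., and Haller, G.: 2025, Globalizing manifold-based
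reduced models for equations and data, arXiv:2505.05876.

\bibitem{miy} Miyanishi, M., and Sugie, T.: 1980, Generically rational
polynomials, Osaka J. Math., 17, 339.

\bibitem{mo1} Moser, J.: 1956, Commun. Pure Appl. Math., 9, 673.

\bibitem{mo2} Moser, J.: 1958, Commun. Pure Appl. Math., 11, 257.

\bibitem{ozo} Ozorio de Almeida, A.M., and Vieira, W.M.: 1997, Phys. Lett. A,
227, 298.

\bibitem{poi} Poincar\'e, H.: 1890, J. Math. Pures Appl., 6, 313.

\bibitem{ran} Ransford, T.: 1995, Potential Theory in the Complex Plane,
Cambridge University Press.

\bibitem{rel} Rellich, F.: 1940, Math. Ann., 117, 587.

\bibitem{sai} Saito, H.: 1972, Fonctions enti\`eres qui se r\'eduisent \`a
certains polyn\^omes I, Osaka J. Math., 9, 293.

\bibitem{stu} Stuke, H.: 2018, Complex time blow-up of the nonlinear heat
equation, arXiv:1812.10707.

\bibitem{suz} Suzuki, M.: 1977, Sur les op\'erations holomorphes du groupe
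additif complexe sur l'espace de deux variables complexes, Ann. Sci. \'Ecole
Norm. Sup. (4), 10, 517.

\bibitem{vie} Vieira, W.M., and Ozorio de Almeida, A.M.: 1996, Physica D,
90, 9.

\bibitem{wit} Wittich, H.: 1941, Ganze L\"osungen der Differentialgleichung
$w''=f(w)$, Math. Z., 47, 422.

\end{thebibliography}
\end{document}
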